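\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Loops, arcs and height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lis determined when the height function of two interacting Potts models on the square lattice and its dual is localized on the line $a+b=1$. His proof rests on the sharpness and the order of the phase transition of the planar random cluster model.

We give a short proof of the full theorem that needs only positive association and duality. Both phases are obtained from one involution on oriented loops. The new ingredient is the treatment of the delocalized point, where an exact identity on a cylinder reduces the problem to a question about random intervals on a circle.
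\end{abstract}

\maketitle

\section*{Introduction}

The fluctuations of a planar height function are often governed by the number of loops around a point in an associated percolation model. This is the case for the model of Lis~\cite{Lis}, in which a $q$-state Potts model on a planar graph and a $q'$-state Potts model on its dual, with edge weights $b$ and $a$, are conditioned to have non-crossing interfaces. The main theorem of that work~\cite[Theorem~6.1]{Lis} says that on the square lattice, for $a+b=1$, the height function
\begin{itemize}
\item \emph{delocalizes} if $q=q'=2$ and $a=b=1/2$, i.e., its variance at the centre of a box diverges with the size of the box,
\item is \emph{localized} for all other parameters, i.e., this variance stays bounded.
\end{itemize}

The proof in~\cite{Lis} passes to the random cluster model with cluster weight $\kappa=qq'$ and invokes three deep theorems: sharpness of the phase transition at the self-dual point~\cite{BefDum}, continuity for $\kappa=4$~\cite{DST}, and discontinuity with exponential decay for $\kappa>4$~\cite{Disc}. Two of these have simpler proofs today. Ray and Spinka~\cite{RaySpi} found a short argument for discontinuity (see~\cite{DAl} for exact formulas that build on it). Glazman and Lammers~\cite{GlaLam} obtained continuity from a joint FKG inequality for spins and edges, the non-coexistence theorem, and the $\mathbb T$-circuits of Glazman and Peled~\cite{GlaPel}.

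We prove the theorem without any of these results, and without the lemmas of~\cite{Lis}. No crossing estimates, decay of connectivities, uniqueness or non-coexistence of infinite clusters, or infinite-volume measures are needed. The only outside input consists of the three textbook facts listed in Sect.~\ref{sec:RC}. The argument starts from the observation behind the Baxter--Kelland--Wu correspondence~\cite{BKW}: one can reverse the total turning of a system of oriented loops while keeping all arrows in place. We apply it
\begin{itemize}
\item in a box, where it bounds the mean number of loops around a point for $\kappa>4$,
\item on a cylinder, where for $\kappa=4$ it shows that the mean number of loops around a bulk point is half the mean number of arcs around a boundary point,
\item on the boundary circle of the cylinder, where it forces the latter number to diverge.
\end{itemize}

The first step is a finite-volume version of the idea of Ray and Spinka, who compared two opposite orientation biases using the boundary weights of~\cite{GlaPel}. We pass from there to all non-self-dual parameters by increasing the cluster weight, as Beffara, Duminil-Copin and Smirnov~\cite{BDS} did for $\kappa=4$. The other two steps are, to our knowledge, new. They have two ancestors. Duminil-Copin~\cite{DC} used the winding to first order at $\kappa=4$ in the setting of parafermionic observables, and our test function is inspired by the twist argument for quantum spin chains~\cite{LSM,AffLie,AizNac}.

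The plan is the following:
\begin{itemize}
\item Sect.~\ref{sec:model} recalls the model.
\item Sect.~\ref{sec:other} introduces the random cluster model, its loops and the involution.
\item Sect.~\ref{sec:interplay} expresses the variance through loops, and relates loops to percolation.
\item Sect.~\ref{sec:square} contains the theorem and its proof.
\end{itemize}

\section{The model}\label{sec:model}

\subsection{Spin model}
Let $\Lambda_n=(\mathsf V,\mathsf E)$ be the subgraph of $\Z^2$ induced by $[-n,n]^2$, and let $\mathsf U$ be its set of faces, including the external face $u_\infty$. Fix sets $Q=-Q$ and $Q'=-Q'$ of complex numbers with $q$ and $q'$ elements, and $a,b\in(0,1]$.

Given $\sigma\in Q^{\mathsf V}$, $\sigma'\in Q'^{\,\mathsf U}$ and $e\in\mathsf E$, let $\delta_e$ be the indicator that $\sigma$ agrees at the two ends of $e$, and $\delta'_e$ the indicator that $\sigma'$ agrees on its two sides. The edge $e$ receives weight $1,a,b,0$ when $(\delta_e,\delta'_e)$ equals $(1,1),(1,0),(0,1),(0,0)$ respectively, and $\mathbf P_{\Lambda_n}(\sigma,\sigma')$ is proportional to the product of these weights. We always assume that $a+b=1$, in which case
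\begin{equation}\label{eq:spin}
\mathbf P_{\Lambda_n}(\sigma,\sigma')\propto\prod_{e\in\mathsf E}(a\delta_e+b\delta'_e).
\end{equation}

\subsection{The height function}
Define $H$ on $\mathsf V\cup\mathsf U$ by $H(u_\infty)=0$ and
\begin{equation}\label{eq:H}
H(u)-H(v)=\sigma(v)\sigma'(u)\qquad\text{for every face $u$ and vertex $v$ of $u$}.
\end{equation}
This is consistent since $(\delta_e,\delta'_e)\neq(0,0)$ for all $e$. We write $h'_n$ for the restriction of $H$ to $\mathsf U$, and fix a face $u_0$ incident on the origin. For complex $X$, the variance is $\mathbf E|X-\mathbf EX|^2$.

\section{Relationship with other models}\label{sec:other}

\subsection{The random cluster model}\label{sec:RC}
For a set $\omega\subseteq\mathsf E$ of open edges, let $\omega^\dagger$ consist of the duals of the closed edges. Write $k(\omega)$ for the number of clusters and $k_\partial(\omega)$ for the number of those that meet $\partial\Lambda_n$. The \emph{free} and \emph{wired} measures with parameters $\kappa\geq1$ and $x>0$ are
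\[
\phi^0_n(\omega)\propto\kappa^{k(\omega)}(x\sqrt\kappa)^{|\omega|},\qquad
\phi^1_n(\omega)\propto\kappa^{-k_\partial(\omega)}\phi^0_n(\omega).
\]
The usual edge parameter is given by $p/(1-p)=x\sqrt\kappa$. We use the following facts from~\cite[Theorems~3.8 and~3.21, Lemmas~4.13 and~4.14, Sect.~6.1]{RC}.
\begin{itemize}
\item[(P1)] Increasing functions are positively correlated under both measures. The restriction of either measure to a smaller box is stochastically dominated by the wired measure of that box.
\item[(P2)] For fixed $p$, the wired measure is stochastically decreasing in $\kappa$.
\item[(P3)] If $\omega\sim\phi^0_n$, then $\omega^\dagger$ has the wired law on the dual box with parameters $(\kappa,1/x)$.
\end{itemize}
By (P1), we can define the decreasing limit
\[
\theta(\kappa,x)=\lim_{n\to\infty}\phi^1_n(0\leftrightarrow\partial\Lambda_n).
\]

\subsection{Loops and arrows}
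The vertices of $\Z^2$ and of its dual will be called primal and dual \emph{sites}. An edge and its dual are the diagonals of a square, which we call a \emph{tile}. In each tile we draw the primal diagonal if the edge is open, and the dual one if it is closed. Around each of the two remaining corners we draw a quarter circle joining the midpoints of the sides at that corner. The quarter circles form disjoint simple curves, each with a primal cluster along one side and a dual cluster along the other.

For $\omega\subseteq\mathsf E$, we close all edges outside $\Lambda_n$ and keep only the curves that run along clusters of $\Lambda_n$. These curves are closed, and we call them \emph{loops}. By Euler's formula,
\begin{equation}\label{eq:Euler}
k(\omega^\dagger)=k(\omega)+|\omega|-|\mathsf V|+1.
\end{equation}
The number of loops is $\ell(\omega)=k(\omega)+k(\omega^\dagger)-1$, and hence
\begin{equation}\label{eq:loop}
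\phi^0_n(\omega)\propto\sqrt\kappa^{\,\ell(\omega)}x^{|\omega|}.
\end{equation}
We denote by $N(u)$ the number of loops that surround a site $u$.

An \emph{oriented configuration} on a finite set of tiles consists of a state for each tile and a direction for each curve. Its \emph{arrows} are the directions in which the sides of the tiles are crossed. Its \emph{turning} is
\[
T=\tfrac14\big(\#\{\text{left-turning quarter circles}\}-\#\{\text{right-turning quarter circles}\}\big).
\]
The next observation goes back to~\cite{BKW}.

\begin{lemma}\label{lem:switch}
There is an involution on oriented configurations that preserves all arrows and maps $T$ to $-T$.
\end{lemma}
\begin{proof}
Each tile has two incoming arrows. If they lie on adjacent sides, then the tile contains one left and one right turn, and we leave it alone. If they lie on opposite sides, then both states of the tile are compatible with the arrows. One gives two left turns and the other two right turns. We switch the state of every tile of this second kind.
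\end{proof}

Set $\eps_\gamma=1$ if an oriented loop $\gamma$ has its interior on the left, and $\eps_\gamma=-1$ otherwise. The turning of $\gamma$ equals $\eps_\gamma$.

\subsection{The cylinder}
For even $L\geq4$ and $M\geq1$, divide $(\mathbb R/L\Z)\times[-M,M]$ into unit square tiles, and declare a corner $(i,j)$ primal if $i+j$ is even. Let $\mu=\mu_{L,M}$ be the uniform measure on oriented configurations. Equivalently, $\omega$ has weight $2^{\#\text{curves}}$, as in \eqref{eq:loop} with $(\kappa,x)=(4,1)$, and the curves are then oriented by independent fair coins.

Here we reserve the word \emph{loop} for contractible closed curves. An \emph{arc} is a curve with both ends on the same boundary circle. It cuts off a disc, which we call its interior, and we define $\eps_\gamma$ as for loops. Since curves meet the boundary at right angles, an arc has turning $\eps_\gamma/2$. The remaining curves, namely the non-contractible ones and those joining the two boundary circles, have turning zero. Therefore
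\[
T=\sum_{\text{loops }\gamma}\eps_\gamma+\frac12\sum_{\text{arcs }\gamma}\eps_\gamma,
\]
and Lemma~\ref{lem:switch} gives
\begin{equation}\label{eq:key}
\mu[TF]=0\qquad\text{for every function $F$ of the arrows}.
\end{equation}

\section{Interplay between the models}\label{sec:interplay}

\subsection{Height function and loops}
Let $\rho$ and $\rho'$ be the averages of $|z|^2$ over $Q$ and $Q'$. The following identity is an exact form of the variance estimates of~\cite{Lis} on the line $a+b=1$.

\begin{lemma}\label{lem:var}
Let $\kappa=qq'$ and $x=\frac ab\sqrt{q'/q}$. Then
\[
\mathbf{Var}_{\Lambda_n}[h'_n(u_0)]=\rho\rho'\,\phi^0_n[N(u_0)].
\]
\end{lemma}
\begin{proof}
Expand the product \eqref{eq:spin}, and let $\omega$ be the set of edges at which the term $a\delta_e$ is chosen. Given $\omega$, the clusters of $\omega$ and $\omega^\dagger$ carry independent uniform spins from $Q$ and $Q'$. The weight of $\omega$ is $q^{k(\omega)}q'^{\,k(\omega^\dagger)}a^{|\omega|}b^{|\mathsf E\setminus\omega|}$, so $\omega\sim\phi^0_n$ by \eqref{eq:Euler}.

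By \eqref{eq:H}, $H$ is constant on each cluster. The $N=N(u_0)$ loops around $u_0$ separate a chain of $N+1$ alternately dual and primal clusters leading from $u_\infty$ to $u_0$. If $s_0,\dots,s_N$ are their spins, then
\[
h'_n(u_0)=\sum_{j=1}^N(-1)^js_{j-1}s_j .
\]
Given $\omega$, the $s_j$ are independent and centred. Hence the summands are centred and orthogonal, and each has variance $\rho\rho'$.
\end{proof}

\subsection{Loops and percolation}
We next record, by standard arguments, that percolation of either type limits the number of loops, and that its absence produces many of them.

\begin{lemma}\label{lem:few}
If $\theta:=\max\{\theta(\kappa,x),\theta(\kappa,1/x)\}>0$, then $\phi^0_n[N(u)]\leq1+2/\theta$ for all $n$ and all sites $u$. For $(\kappa,x)=(4,1)$, the same bound holds under every $\mu_{L,M}$.
\end{lemma}
\begin{proof}
We will only look at the interiors of loops. There, exchanging primal and dual sites amounts to replacing $x$ by $1/x$ in \eqref{eq:loop}, so we may assume that $\theta=\theta(\kappa,x)$.

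Fix a primal site $v$. Let $\gamma_1,\dots,\gamma_W$ be those loops around $v$ that have a primal cluster along their inner side, listed from the outside in. For a loop $\gamma$, let $E_\gamma$ be the set of tiles that lie inside $\gamma$ and are not visited by it. On the cylinder, we lift $\gamma$ and its interior to the plane. The event $\{\gamma_j=\gamma\}$ does not depend on the tiles of $E_\gamma$. Conditioned on it, their states have weight \eqref{eq:loop}, where only the loops inside $\gamma$ are counted. By Euler's formula, this is the random cluster measure on $E_\gamma$ with the sites along the inner side of $\gamma$ wired together. In other words, it is the wired measure of a large box centred at $v$, conditioned on all edges outside $E_\gamma$ being open.

By (P1), $v$ is therefore connected to the inner side of $\gamma$ with conditional probability at least $\theta$, and in that case $W=j$. Thus $W>j$ has probability at most $(1-\theta)^j$, and $W$ has mean at most $1/\theta$. The two types of loops around $v$ alternate, and the innermost one is counted by $W$, so $N(v)\leq2W$. Finally, $N(u)\leq N(v)+1$ if $u$ and $v$ are the ends of a side of a tile.
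\end{proof}

\begin{lemma}\label{lem:many}
Let $x=1$ and $\theta(\kappa,1)=0$. If $\phi^0_n\leq\psi_n\leq\phi^1_n$ in the sense of stochastic domination, then $\psi_n[N(u_0)]\to\infty$.
\end{lemma}
\begin{proof}
For $k<m<n$, (P1) and a union bound give
\[
\phi^1_n(\Lambda_k\leftrightarrow\partial\Lambda_m)\leq(2k+1)^2\phi^1_{m-k}(0\leftrightarrow\partial\Lambda_{m-k}),
\]
and the right-hand side tends to $0$ as $m\to\infty$. By (P3), the same holds for dual crossings under $\phi^0_n$. We can hence choose infinitely many disjoint annuli around $u_0$ so that each of them, for all large $n$, is crossed by neither $\omega$ nor $\omega^\dagger$ with $\psi_n$-probability at least $1/2$. On this event the annulus contains a dual and a primal circuit around $u_0$, and thus a loop between the two.
\end{proof}

\section{The model on $\Z^2$}\label{sec:square}

\begin{theorem}[{\cite[Theorem~6.1]{Lis}}]\label{thm:main}
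Let $a+b=1$. For $q=q'=2$ and $a=b=1/2$,
\[
\lim_{n\to\infty}\mathbf{Var}_{\Lambda_n}[h'_n(u_0)]=\infty.
\]
For every other choice of the parameters,
\[
\sup_n\mathbf{Var}_{\Lambda_n}[h'_n(u_0)]<\infty.
\]
\end{theorem}

We will deduce this from two statements about the self-dual point $x=1$.

\subsection*{The case $\kappa>4$}

\begin{proposition}\label{prop:big}
If $\kappa>4$, then $\theta(\kappa,1)>0$.
\end{proposition}
\begin{proof}
Write $\sqrt\kappa=e^\lambda+e^{-\lambda}$ with $\lambda>0$. Call the outer loops of the $k_\partial(\omega)$ clusters that meet $\partial\Lambda_n$ \emph{boundary loops}. These are exactly the loops that leave the tiles of $\mathsf E$, and no loop surrounds any of them. Consider the oriented configurations in which all boundary loops have $\eps_\gamma=1$, and let $\nu_\pm$ be the probability measures on this set proportional to $\exp(\pm\lambda\sum_\gamma\eps_\gamma)$.

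The constraint says precisely that the quarter circles outside the tiles of $\mathsf E$ run counterclockwise around their centres. So we are considering all oriented configurations on the tiles of $\mathsf E$ with certain prescribed boundary arrows, and $\sum_\gamma\eps_\gamma=T+\mathrm{const}$. The involution of Lemma~\ref{lem:switch} thus maps $\nu_+$ to $\nu_-$. It preserves
\[
X=\sum_{\gamma\text{ around }u_0}\eps_\gamma,
\]
which is the net number of arrows crossing a fixed path from the outside to $u_0$. Given $\omega$, the sign of a non-boundary loop has mean $\pm\tanh\lambda$ under $\nu_\pm$, and at most one boundary loop surrounds $u_0$. Hence
\begin{equation}\label{eq:coth}
\tanh\lambda\cdot\nu_+[N(u_0)]\leq\nu_+[X]=\nu_-[X]\leq1 .
\end{equation}

By \eqref{eq:loop}, the law $\psi_n$ of $\omega$ under $\nu_+$ satisfies
\[
\psi_n\propto(e^\lambda/\sqrt\kappa)^{k_\partial}\phi^0_n\propto(e^\lambda\sqrt\kappa)^{k_\partial}\phi^1_n .
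\]
Since $k_\partial$ is decreasing and $e^\lambda/\sqrt\kappa<1<e^\lambda\sqrt\kappa$, (P1) gives $\phi^0_n\leq\psi_n\leq\phi^1_n$. If $\theta(\kappa,1)$ were zero, Lemma~\ref{lem:many} would contradict \eqref{eq:coth}.
\end{proof}

\subsection*{The case $\kappa=4$}

\begin{proposition}\label{prop:four}
We have $\theta(4,1)=0$.
\end{proposition}

To prove this, let $L\geq4$ be a power of $2$ and consider the arcs on the bottom circle of the cylinder. We identify each of them with the interval of $\Z/L\Z$ formed by the boundary sites in its interior. There are finitely many possible families of intervals, so their law under $\mu_{L,M}$ converges along a subsequence $M\to\infty$. Let $\mathbf P$ be such a limit, with the intervals carrying independent fair signs $\eps_\gamma$. It is invariant under all rotations of $\Z/L\Z$, as the law of the curves does not distinguish primal from dual sites. Define
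\[
g(i)=\sum_{\gamma\ni i}\eps_\gamma,\qquad K=K_L=\mathbf E\big[\#\{\gamma:0\in\gamma\}\big].
\]

\begin{lemma}\label{lem:arcs}
The following hold.
\begin{enumerate}
\item Each singleton $\{i\}$ is an arc with probability at least $1/9$.
\item Along the chosen subsequence, $2\mu_{L,M}[N(u)]\to K$, where $u=(0,0)$.
\item Let $\bar g$ be the average of $g$ over a fixed nonempty set of sites, and let $\Phi:\mathbb R\to\mathbb R$ satisfy $\Phi(y+1)=\Phi(y)+1$. Then
\[
K=\mathbf E\Big[\sum_\gamma\eps_\gamma\Phi(\bar g)\Big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Switching a tile changes the number of curves by at most one. Each state of a tile therefore has probability at least $1/3$ given all other tiles. A singleton arc is produced by prescribing two tiles, which gives (1).

Let $G$ be the event that each half of the cylinder contains a horizontal row of $L$ open tiles. Then $\mu(G^c)\leq2(1-3^{-L})^M\to0$. No curve can pass through such a row, so on $G$ no arc has $u$ in its interior and no curve joins the two boundary circles.

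Let $v=(0,-M)$, and let $F$ be the net number of arrows that cross the vertical segment from $v$ to $u$ rightwards. A loop or arc $\gamma$ contributes to $F$ the amount
\[
\eps_\gamma\big(\mathbf 1\{u\text{ inside }\gamma\}-\mathbf 1\{v\text{ inside }\gamma\}\big).
\]
Write $A(\cdot)$ for the number of arcs with a given site in their interior. Different curves are oriented independently, so \eqref{eq:key} reads
\[
\mu[N(u)]+\tfrac12\mu[A(u)]-\tfrac12\mu[A(v)]=0.
\]
As $A(u)\leq L\mathbf 1_{G^c}$, we get (2).

The quantity $\Phi(\bar g)-g(0)$ does not change when an integer is added to $g$, so it depends only on the increments of $g$. On $G$, these increments are given by the arrows on the bottom circle. Hence there is a function $F$ of the bottom arrows, not depending on $M$, that equals $\Phi(\bar g)-g(0)$ on $G$. The signs of loops and top arcs do not affect $F$, so \eqref{eq:key} gives $\mu[F\sum_\gamma\eps_\gamma]=0$, where the sum runs over bottom arcs. Letting $M\to\infty$ and using $\mathbf E[g(0)\sum_\gamma\eps_\gamma]=K$, we get (3).
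\end{proof}

The rest of the argument is one-dimensional. If $K$ were bounded, then at some scale the average of $g$ would be concentrated near the integers. We rule this out by choosing a function $\Phi$ that is very steep there.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
By Lemma~\ref{lem:few} and part (2) of Lemma~\ref{lem:arcs}, it suffices to show that $K_L\to\infty$. For $r\in\{1,2,4,\dots,L\}$, let $I=\{1,\dots,r\}$ and $w_\gamma=|\gamma\cap I|/r$. The average of $g$ over $I$ is
\[
\bar g_r=\sum_\gamma w_\gamma\eps_\gamma .
\]
We write $\|y\|$ for the distance from $y$ to $\Z$, and bound $\mathbf E\|\bar g_r\|^2$ in two ways.

{\bf Upper bound.} Subtracting from each $w_\gamma$ its nearest integer, we see that $\mathbf E\|\bar g_r\|^2\leq\mathbf E\sum_\gamma\|w_\gamma\|^2$. Fix an arc $\gamma$ with $k$ sites, and sum $\|w_\gamma\|^2$ over the $L$ rotations of $I$. The result is at most $k^2/r$, because the values of $w_\gamma$ add up to $k$ and none exceeds $k/r$. It is also at most $r$, because $\|w_\gamma\|\leq1/2$ and at most $2r$ rotations meet both $\gamma$ and its complement. The sum of $\min\{k^2/r,r\}$ over all powers of two $r$ is at most $4k$. By rotation invariance,
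\begin{equation}\label{eq:upper}
\sum_r\mathbf E\|\bar g_r\|^2\leq\frac4L\,\mathbf E\sum_\gamma|\gamma|=4K .
\end{equation}

{\bf Lower bound.} Let $\delta=1/(72K)$, which is at most $1/8$ by part (1) of Lemma~\ref{lem:arcs}. Let $\Phi$ be continuous, with slope $1/(4\delta)=18K$ within distance $2\delta$ of $\Z$ and slope zero elsewhere. Then $\Phi(y+1)=\Phi(y)+1$. We apply part (3), and average each summand with its value after the flip of $\eps_\gamma$:
\[
K=\mathbf E\sum_\gamma\frac{\eps_\gamma}2\big(\Phi(\bar g_r)-\Phi(\bar g_r-2w_\gamma\eps_\gamma)\big).
\]
All terms are nonnegative since $\Phi$ is nondecreasing. Suppose that $r\geq2/\delta=144K$. On the event $\|\bar g_r\|\leq\delta$, each singleton arc in $I$ contributes exactly $18K/r$. Summing over the $r$ sites of $I$ and using part (1), we find
\[
K\geq18K\Big(\frac19-\mathbf P(\|\bar g_r\|>\delta)\Big).
\]
Thus $\mathbf P(\|\bar g_r\|>\delta)\geq1/18$, and so
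\begin{equation}\label{eq:lower}
\mathbf E\|\bar g_r\|^2\geq\delta^2/18\qquad\text{for }144K\leq r\leq L .
\end{equation}

At least $\log_2(L/(144K))$ powers of two lie in this range. Comparing \eqref{eq:upper} with \eqref{eq:lower} yields
\[
\log_2L\leq\log_2(144K)+(72K)^3,
\]
and hence $K_L\to\infty$.
\end{proof}

\subsection*{The line $a+b=1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q=1$ or $q'=1$, then the corresponding spin set is $\{0\}$ and the height function vanishes. Otherwise $\rho\rho'>0$ and $\kappa=qq'\geq4$, and by Lemma~\ref{lem:var} we need to study $\phi^0_n[N(u_0)]$ with $x=\frac ab\sqrt{q'/q}$.

{\bf Case I}: $q=q'=2$ and $a=b=1/2$. This means that $(\kappa,x)=(4,1)$. Proposition~\ref{prop:four} and Lemma~\ref{lem:many} give $\phi^0_n[N(u_0)]\to\infty$.

{\bf Case II}: $(\kappa,x)\neq(4,1)$. Let $y=\max\{x,1/x\}$, so that $\kappa y^2\geq\kappa$ and $\kappa y^2>4$. The parameters $(\kappa,y)$ and $(\kappa y^2,1)$ correspond to the same value of $p$. By (P2) and Proposition~\ref{prop:big},
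\[
\theta(\kappa,y)\geq\theta(\kappa y^2,1)>0,
\]
and Lemma~\ref{lem:few} bounds $\phi^0_n[N(u_0)]$ uniformly in $n$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:four} is the continuity theorem of~\cite{DST,GlaLam} at the single value $\kappa=4$, which is all that Theorem~\ref{thm:main} requires. The argument uses that the loop weight equals the number of orientations of a loop, and we make no claim for $\kappa<4$.
\end{remark}

\end{document}
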